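# A short proof that separable subalgebras of the Calkin algebra embed into the Calkin algebra of $\ell^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boedihardjo proved that every separable unital subalgebra of the Calkin algebra embeds into the Calkin algebra of $\ell^p$, $1<p<\infty$, with constants depending only on $p$ and with the Fredholm index preserved. We give a simpler proof, which needs neither approximate tridiagonalization nor a homotopy argument. A variant makes the embedding isometric after a renorming of $\ell^p$.

## 1. Introduction

Scalars are complex. For a Banach space $X$, let $\mathcal Q(X)=B(X)/K(X)$. Write $[T]$ for the class of $T\in B(X)$, and put $\|T\|_e=\|[T]\|$.

**Theorem 1** (Boedihardjo [1]). *Let $1<p<\infty$ and let $\mathcal A$ be a separable unital subalgebra of $\mathcal Q(\ell^2)$. There is a unital homomorphism $\phi:\mathcal A\to\mathcal Q(\ell^p)$ such that*
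$$C_p^{-1}\|a\|\le\|\phi(a)\|\le C_p\|a\|\qquad(a\in\mathcal A),$$
*where $C_p$ depends only on $p$. Moreover, $\operatorname{ind}\phi(a)=\operatorname{ind}a$ whenever $a\in\mathcal A$ is invertible in $\mathcal Q(\ell^2)$.*

### The known proof

The only earlier proof I know is the one in [1]. It has four parts.

- **(a)** The lifts of $\mathcal A$ are block tridiagonalized modulo compact operators, following Voiculescu. This uses an induction with summable errors and a bounded truncation map.
- **(b)** The same block matrices are made to act on the $\ell^p$-sum of the blocks. This changes essential norms by a factor of at most $3$.
- **(c)** The index is handled using the theorem that the invertible elements of $\mathcal Q(\ell^2)$ of a given index form a path connected set. A dense set of invertible elements is joined by paths to powers of the shift. All these paths are adjoined to the algebra before (a) is applied, and the index of the transferred shift is computed.
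- **(d)** Pełczyński's theorem identifies the $\ell^p$-sum with $\ell^p$.

### What is new

We keep the idea of (b), together with (d), and dispense with (a) and (c).

- We lift only a dense subalgebra of countable dimension and let it generate the blocks. Each of its operators is then *exactly* tridiagonal outside a finite corner. No operator has to be perturbed, and there are no errors to estimate.
- Preservation of the index is automatic. One of the two spaces is dense in the other, so the index can move in only one direction. Since this applies to both $a$ and $a^{-1}$, the index does not move. No paths, shift or connectedness theorem are needed.

Section 2 is the entire proof, including a proof of (d). Section 3 is not needed for Theorem 1. It uses the same two observations to obtain an isometric version, which to my knowledge is new.

### Credits and prerequisites

Exact staircase and block tridiagonal forms go back to Weiss; see [4], and [3] for countable families. An estimate like (2) below appears in [2, Lemma 2.3]. Comparing kernels and cokernels across a dense inclusion is a classical device, and independence of the index from $p$ is a familiar phenomenon for band operators [7]. We prove what we need of all this, and assume only the following textbook facts.

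1. A unital $C^*$-subalgebra contains the inverse of each of its elements that is invertible in the larger algebra.
2. An operator $T$ is Fredholm exactly when $[T]$ is invertible, and it then has closed range. The index is additive and locally constant on the invertible group of $\mathcal Q(X)$.
3. Khintchine's inequality: if $r_1,\dots,r_d$ are the coordinate functions on $\{\pm1\}^d$ with the uniform probability measure, then $\|\sum c_kr_k\|_{L^q}\le B_q\|c\|_2$ for $1<q<\infty$, with $B_q$ independent of $d$.

## 2. Proof of Theorem 1

Let $H=\ell^2$, with orthonormal basis $(e_n)$. Replacing $\mathcal A$ by the $C^*$-algebra it generates, we may assume that $\mathcal A$ is a separable unital $C^*$-algebra.

Choose operators $S_1=I,S_2,\dots$ on $H$ whose classes form a dense subset of $\mathcal A$. By adding countably many operators, we may assume that $\{S_k\}$ is closed under products and adjoints. Its linear span $\mathcal B$ is then a unital $*$-algebra. We do not take its closure.

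### Step 1. The blocks

Choose finite dimensional subspaces $0=V_1\subsetneq V_2\subsetneq\cdots$ of $H$ with
$$V_{n+1}\supset \mathbb Ce_n+S_1V_n+\dots+S_nV_n. \tag{1}$$
Put $H_n=V_{n+1}\ominus V_n$. For $1<q<\infty$, let $X_q=(\bigoplus_nH_n)_{\ell^q}$, with coordinate projections $Q_n$. Thus $X_2=H$. The space $V=\bigcup_n V_n$ of finitely supported sequences is invariant under $\mathcal B$ and dense in every $X_q$.

Let $T\in\mathcal B$, with blocks $T_{ij}=Q_iT|_{H_j}$. By (1), there is an $N$ such that $T$ and $T^*$ map $V_n$ into $V_{n+1}$ for all $n\ge N$. If $i\ge j+2$ and $i>N$, then
$$TH_j\subset TV_{i-1}\subset V_i\perp H_i,$$
and likewise for $T^*$. Hence $T_{ij}=0$ whenever $|i-j|\ge2$ and $\max(i,j)>N$.

### Step 2. The embedding

Put $\nu(T)=\limsup_{i\to\infty}\max_j\|T_{ij}\|$, a finite number that does not involve $q$. We claim that $T|_V$ extends to a bounded operator $T^{(q)}$ on $X_q$, and that
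$$\nu(T)\le\|T^{(q)}\|_e\le3\nu(T). \tag{2}$$

Let $m\ge N$. The first $m$ rows of $(T_{ij})$ contain finitely many nonzero blocks, so they define a bounded finite rank operator on $X_q$. The remaining rows consist of three diagonals, each of which acts on $X_q$ with norm at most $\sup_{i>m}\max_j\|T_{ij}\|$. This proves boundedness and, as $m\to\infty$, the upper bound.

If $K$ is compact on $X_q$, then $\|Q_iK\|\to0$, because the contractions $Q_i$ tend to $0$ pointwise. The lower bound therefore follows from
$$\|T_{ij}\|\le\|Q_iT^{(q)}\|\le\|T^{(q)}-K\|+\|Q_iK\|.$$

Since $T^{(2)}=T$, applying (2) with $q=2$ and with $q=p$ gives
$$\tfrac13\|T\|_e\le\|T^{(p)}\|_e\le3\|T\|_e.$$
The map $T\mapsto T^{(p)}$ is a unital homomorphism, as one sees on $V$. So $[T]\mapsto[T^{(p)}]$ is well defined and extends by continuity to a unital homomorphism $\Phi:\mathcal A\to\mathcal Q(X_p)$ with $\frac13\|a\|\le\|\Phi(a)\|\le3\|a\|$.

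### Step 3. The index

Suppose that $E\subset F$ is a continuous, dense inclusion of Banach spaces, and that a Fredholm operator $L$ on $F$ restricts to a Fredholm operator on $E$. Then
$$\operatorname{ind}(L|_E)\le\operatorname{ind}L. \tag{3}$$
Indeed, $\ker(L|_E)\subset\ker L$, while the natural map $E/LE\to F/LF$ is onto, since it has dense range in a finite dimensional space.

Let $a\in\mathcal A$ be invertible in $\mathcal Q(H)$. Then $a^{-1}\in\mathcal A$, so $\Phi(a)$ is invertible. Put
$$\delta(a)=\operatorname{ind}\Phi(a)-\operatorname{ind}a.$$
If $T\in\mathcal B$ and $[T]$ is close enough to $a$, then $T^{(p)}$ and $T^{(2)}$ are Fredholm and $\delta(a)=\operatorname{ind}T^{(p)}-\operatorname{ind}T^{(2)}$.

For $q\le r$, the inclusion $X_q\subset X_r$ is continuous and dense, and $T^{(r)}$ extends $T^{(q)}$. By (3), $\delta\le0$ on all invertible elements if $p\le2$, and $\delta\ge0$ on all invertible elements if $p\ge2$. But $\delta(a^{-1})=-\delta(a)$. Hence $\delta=0$.

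### Step 4. The space $X_p$ is isomorphic to $\ell^p$

This is Pełczyński's classical theorem [5]. We include his argument to show that the constant is uniform. Write $X=X_p$, and let $\approx$ denote isomorphism with distortion bounded in terms of $p$ alone.

The map $c\mapsto\sum c_kr_k$ from $\ell^2_d$ to $L^p(\{\pm1\}^d)$ has norm at most $B_p$. By duality, its left inverse $f\mapsto(\mathbb E fr_k)_k$ has norm at most $B_{p/(p-1)}$. The space $L^p(\{\pm1\}^d)$ is isometric to $\ell^p_{2^d}$. Taking $d=\dim H_n$ and summing over $n$, we get $\ell^p\approx X\oplus W$ for some $W$. Hence
$$\ell^p\approx\ell^p(\ell^p)\approx\ell^p(X)\oplus\ell^p(W)\approx X\oplus\ell^p(X)\oplus\ell^p(W)\approx X\oplus\ell^p.$$
Splitting a line off each $H_n$ gives, for some $Z$,
$$X\approx Z\oplus\ell^p\approx Z\oplus\ell^p\oplus\ell^p\approx X\oplus\ell^p.$$

So there is an isomorphism $U:X\to\ell^p$ with $\|U\|\|U^{-1}\|\le D_p$, where $D_p$ depends only on $p$. Conjugation by $U$ preserves the index and changes essential norms by a factor of at most $D_p$. Composing it with $\Phi$ proves Theorem 1, with $C_p=3D_p$. $\qquad\blacksquare$

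## 3. A complement: an isometric version

**Theorem 2.** *Let $p$ and $\mathcal A$ be as in Theorem 1. There are a Banach space $Y$, isomorphic to $\ell^p$ with distortion bounded in terms of $p$ alone, and an isometric unital homomorphism $\mathcal A\to\mathcal Q(Y)$ that preserves the Fredholm index.*

The space $Y$ will be an approximation space in the sense of Pietsch [6], and the embedding will be restriction to $Y$. The dyadic decomposition used below is standard for such spaces.

*Proof.* Take $\mathcal A$, $(S_k)$ and $\mathcal B$ as in Section 2, and let $R_n$ be the orthogonal projection onto $V_n^\perp$. When choosing $V_{n+1}$ in (1), require also that it contain, for each $k\le n$, a unit vector $u_{k,n}\perp V_n$ with
$$\|R_nS_ku_{k,n}\|\ge\|S_k\|_e-1/n.$$
Such a vector exists because $\|R_nS_kR_n\|\ge\|S_k\|_e$. Define
$$Y=\Big\{x\in H:\ \|x\|_Y^p:=\sum_{n\ge1}\|R_nx\|^p<\infty\Big\}.$$
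The inclusion $Y\subset H$ is contractive, and it is dense because $V\subset Y$.

*The space.* For $k\ge0$ let $x_k=(R_{2^k}-R_{2^{k+1}})x$. Since $\|R_nx\|$ decreases to $0$,
$$\|x\|_Y^p\le\sum_{k\ge0}2^k\|R_{2^k}x\|^p\le2\|x\|_Y^p,\qquad \|x_k\|\le\|R_{2^k}x\|\le\sum_{j\ge0}\|x_{k+j}\|.$$
With $b_k=2^{k/p}\|x_k\|$, Minkowski's inequality now gives
$$2^{-1/p}\|b\|_p\le\|x\|_Y\le(1-2^{-1/p})^{-1}\|b\|_p.$$
Thus $x\mapsto(2^{k/p}x_k)_k$ is an isomorphism of $Y$ onto an $\ell^p$-sum of nonzero finite dimensional Hilbert spaces. It is onto because $b\in\ell^p$ implies $\sum\|x_k\|<\infty$. By Step 4, $Y\approx\ell^p$.

Next, note that
$$\|R_mx\|_Y^p=m\|R_mx\|^p+\sum_{n>m}\|R_nx\|^p\le\|x\|_Y^p. \tag{4}$$
On both $H$ and $Y$, the $R_m$ are contractions tending to $0$ pointwise (on $Y$, by dominated convergence), and $I-R_m$ has finite rank. Hence $\|L\|_e=\lim_m\|R_mL\|$ for every bounded operator $L$ on either space.

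*Upper bound.* Let $T\in\mathcal B$, let $N$ be as in Step 1, and let $c_m=\|R_{m+1}T\|_{B(H)}$. For $n\ge m\ge N$ we have $R_{n+1}T=R_{n+1}TR_n$, so $\|R_{n+1}Tx\|\le c_m\|R_nx\|$. By (4),
$$\|R_{m+1}Tx\|_Y^p\le c_m^p\Big((m+1)\|R_mx\|^p+\sum_{n>m}\|R_nx\|^p\Big)\le\Big(1+\frac1m\Big)c_m^p\|x\|_Y^p.$$
The remainder $(I-R_{m+1})T$ maps $H$ boundedly into the finite dimensional space $V_{m+1}\subset Y$. So $T$ restricts to a bounded operator on $Y$, and letting $m\to\infty$ gives $\|T|_Y\|_e\le\|T\|_e$. Restriction therefore induces a contractive unital homomorphism $\Psi:\mathcal A\to\mathcal Q(Y)$.

*Lower bound.* For $u=u_{k,n}$, (4) gives $\|u\|_Y^p=n$ and $\|R_nS_ku\|_Y^p\ge n\|R_nS_ku\|^p$. Hence $\|R_nS_k\|_{B(Y)}\ge\|S_k\|_e-1/n$, and so $\|\Psi([S_k])\|\ge\|[S_k]\|$. The classes $[S_k]$ are dense in $\mathcal A$, so $\Psi$ is isometric.

Finally, Step 3 applied to the dense inclusion $Y\subset H$ shows that $\Psi$ preserves the index. $\qquad\blacksquare$
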